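# Relativistic time delays and the mass of the third body in LISA triple systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The phase of a stellar-mass binary orbiting a supermassive black hole (SMBH) depends on the SMBH mass, which at lowest order is degenerate with the inclination. The transverse Doppler effect has been reported to lift this degeneracy and to give the mass to 30% for an outer period of 100 yr. We show that the degeneracy survives that effect exactly, and we determine what does remove it. For almost every bound Schwarzschild orbit, and to all orders in velocity, the phase on any time interval fixes all six parameters of the outer orbit, and the mass follows from a closed formula. In weak fields the information first appears at third order in velocity, including for circular orbits. We then compute the Fisher error on the mass analytically, at leading order in velocity. It exceeds 200% for the mildly eccentric 100 yr orbit considered previously. A single close pericenter passage, however, gives an error that stays finite as the period goes to infinity. For a $10^8\,M_\odot$ SMBH and a timing accuracy of 1 s, it is about 0.2% for a 100 yr orbit of eccentricity 0.99, and below 1% for a parabolic orbit with a similar pericenter.

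## I. INTRODUCTION

Some of the binary black holes detected from the ground probably form in galactic nuclei. LISA can follow such binaries for years before they merge [2]. Their motion around the central SMBH then modulates the gravitational-wave (GW) phase [3,4], which offers a way to weigh the SMBH.

The largest modulation is the longitudinal Doppler effect, or Rømer delay. It depends on the SMBH mass $m_3$ and the outer inclination $\iota$ only through $m_3\sin^3\iota$, so a relativistic effect is needed to separate them. Numerical forecasts have used de Sitter precession [5], the Shapiro delay on circular orbits [6] and pericenter precession [7]. The last of these reaches errors below 0.1%, but sets aside outer periods above 10 yr. Recent work includes the SMBH spin, with errors of order $10^{-5}$ for loud signals [8], and exact ray tracing in Schwarzschild spacetime [9]. These studies do not establish whether different systems can produce the same phase.

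To our knowledge, the only claim to lift the degeneracy for periods far above the mission duration is that of Kuntz and Leyde [1]. They computed the phase to second order in velocity, including the transverse Doppler effect and the gravitational redshift. They concluded that an eccentric outer orbit is fully determined, with a 30% error on $m_3=10^8M_\odot$ at a period of 100 yr.

The same problem has a long history in pulsar timing. There, the second-order (Einstein) delay is known to be absorbed by the Keplerian elements unless the orbit precesses [10,11], and the third-order timing formula is standard [12]. Relativistic effects are also known to be concentrated near pericenter on eccentric orbits around Sgr A* [13]. Closed formulas for a black hole mass in terms of redshifts exist for circular orbits [14]. They use the rest frequency of the emitter, which a black hole binary does not provide.

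In this article we first adapt the pulsar argument to show that the model of Ref. [1] has an exact degeneracy. We then obtain three results that we believe to be new:

1. In exact Schwarzschild geometry the phase determines almost every outer orbit uniquely, without knowledge of the rest frequency.
2. At third order in velocity the mass is locally identifiable from any arc of any bound orbit that is not edge-on, with the single exception of the circular face-on orbit.
3. The error obtained from one close pericenter passage has a closed form, which has a finite limit at infinite period.

Section II derives the arrival time of the wave, Section III studies its degeneracies, and Section IV computes the errors. We conclude in Section V. We set $c=1$ and $\mu=G_Nm_3$, so that $\mu=492.5$ s for $10^8M_\odot$. Masses and times include the cosmological redshift.

## II. ARRIVAL TIME OF THE WAVE

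### A. Three-body systems and conventions

We assume $m_1+m_2\ll m_3$ and treat the inner binary as a clock moving on a geodesic. In geometric optics, the phase emitted at proper time $\tau$ is received at a time $u(\tau)$. As in Ref. [1], we use only this time delay, and we neglect tides and modulations of amplitude or polarization.

The inner phase is taken to be a known function of $(\tau-\tau_c)/(m_1+m_2)$, with unknown coalescence time $\tau_c$ and unknown total mass. The signal therefore gives $u(\tau)$ up to an affine change of $\tau$.

The outer orbit has semimajor axis $a$, eccentricity $e$, period $P=2\pi/n$ and argument of pericenter $\omega$. Its eccentric and true anomalies are $\eta$ and $\nu$. We write $p=a(1-e^2)$, $v=na=(\mu n)^{1/3}$ and $s=\sin\iota$. Only $s$ enters the delay, and we exclude edge-on orbits, so that $0\le\iota<\pi/2$. We define

$$
\rho=a(1-e\cos\eta)=\frac{p}{1+e\cos\nu},\qquad Z=\rho s\sin(\omega+\nu),\qquad Y=\rho s\cos(\omega+\nu). \tag{1}
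$$

Here $Z$ is the displacement toward the observer. We denote by $\mathcal T_k$ the real trigonometric polynomials of degree at most $k$. As functions of $\eta$, the quantities $\rho$, $Z$ and $Y$ belong to $\mathcal T_1$.

We call *benchmark* the system of Ref. [1] with $m_3=10^8M_\odot$, $P=100$ yr, $e=0.1$, $\iota=0.8$ and $\omega=0.35$. Its signal starts at 12.72 mHz and has a signal-to-noise ratio (SNR) of 13.75. It merges 8 yr later, at mean anomaly 0.7.

### B. Second order: an exact degeneracy

The model of Ref. [1] consists of a Keplerian orbit, $nt=\eta-e\sin\eta$, together with

$$
\frac{d\tau}{dt}=1-v^2\left(\frac{2}{1-e\cos\eta}-\frac12\right),\qquad u=t-Z. \tag{2}
$$

It can be integrated without further approximation. Set $\kappa=1-3v^2/2$ and $\hat\tau=\tau/\kappa$. Then

$$
n\hat\tau=\eta-\hat e\sin\eta,\qquad \hat e=\frac{e\,(1+v^2/2)}{\kappa}. \tag{3}
$$

Since $t=\hat\tau+(\hat e-e)\sin\eta/n$, we find

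$$
\begin{gathered}
u=\hat\tau+u_0+W,\qquad W=\alpha\cos\eta+\beta\sin\eta,\\
\alpha=-as\sin\omega,\qquad \beta=\frac{\hat e-e}{n}-as\sqrt{1-e^2}\cos\omega ,
\end{gathered}\tag{4}
$$

with $u_0$ constant. The factor $\kappa$ is absorbed by the inner masses. The six outer parameters thus enter through only five numbers: $n$, $\hat e$, $\alpha$, $\beta$ and the time of pericenter.

Explicitly, choose any other mass $\mu'$, let $v'=(\mu'n)^{1/3}$, multiply the inner masses by $\kappa'/\kappa$, and take

$$
e'=\frac{\hat e\,\kappa'}{1+v'^2/2},\qquad s'\sin\omega'=-\frac{n\alpha}{v'},\qquad s'\cos\omega'=\frac{\hat e-e'-n\beta}{v'\sqrt{1-e'^2}}. \tag{5}
$$

*Whenever $s'\le1$, the two systems have the same phase at all times.* For example, the benchmark is indistinguishable in this model from a system with $m_3=8\times10^8M_\odot$, $e=0.09994$, $\iota=0.370$ and $\omega=0.347$. A ground-based detection does not help, because it also receives the same phase from both.

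Reference [1] attributes the lifting of the degeneracy to a term of the Fourier phase that is quadratic in the line-of-sight velocity $\dot Z$. The stationary phase approximation applied to Eq. (4) gives this term as

$$
\frac{5}{96}(\pi G_NM_cf)^{-5/3}\left(\frac{dW}{d\hat\tau}\right)^2,
$$

where $f$ is the GW frequency and $M_c$ is the chirp mass divided by $\kappa$. This expression is constant along the family (5).

Replacing $(dW/d\hat\tau)^2$ by $\dot Z^2$, as in Ref. [1], is correct to order $v^2$. But $\dot Z^2$ varies along the family only at order $v^3$, which is the order of the discarded terms. The apparent sensitivity of this term to $m_3$ is therefore a truncation effect. Holding the unshifted inner masses fixed also cuts across the family, but they are not observable.

### C. Third order

We now derive the test-mass limit of the timing formula of Ref. [12] in a form suited to our problem. Let $r$ be the Schwarzschild radial coordinate, $N=1-2\mu/r$, and $\theta$ the orbital angle from the ascending node. The geodesic equations are

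$$
\left(\frac{dr}{d\tau}\right)^2=E^2-N\left(1+\frac{L^2}{r^2}\right),\qquad \frac{d\theta}{d\tau}=\frac{L}{r^2},\qquad \frac{dt}{d\tau}=\frac EN. \tag{6}
$$

With $\rho=r+\mu$, the first becomes

$$
\left(\frac{d\rho}{d\tau}\right)^2=E^2-1+\frac{2\mu}{\rho}-\frac{L^2-2\mu^2}{\rho^2}+O(v^6). \tag{7}
$$

This is a Kepler problem in proper time with $\mu p=L^2-2\mu^2$, and we use its elements in Eq. (1). To the same accuracy, $d\theta/d\nu=1+\mu/p+2\mu/\rho$ and $dt/d\tau=1-v^2/2+2\mu/\rho$. Hence

$$
\theta=\omega+\nu+\frac{\mu}{p}(3\nu+2e\sin\nu),\qquad t=\left(1+\frac32v^2\right)\tau+\frac{2ev^2}{n}\sin\eta. \tag{8}
$$

Up to a constant, the propagation time is the sum of the Rømer and Shapiro delays [10,12],

$$
T=-(r-\mu)s\sin\theta-2\mu\ln[r(1+s\sin\theta)]+O(\mu v^2). \tag{9}
$$

The first term expands to $-Z-3\mu\nu Y/p+2\mu(Z/\rho-eY\sin\nu/p)$. The last bracket equals $(Z+es\rho\sin\omega)/p$. It belongs to $\mathcal T_1$ and only shifts $u_0$, $\alpha$ and $\beta$. Over any fixed number of orbits we are left with

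$$
u=\hat\tau+u_0+W-\mu\left[\frac{3\nu Y}{p}+2\ln(\rho+Z)\right]+O(\mu v). \tag{10}
$$

The new term is of third order, since $\mu=v^3/n$. A spin of the SMBH would enter only in the remainder.

Along the family (5), $Y$ and $Z$ are constant at leading order, while $\rho$ and $p$ scale as $\mu^{1/3}$. The response of the arrival time to the mass is therefore, up to a constant and to $O(v)$,

$$
g\equiv\frac{\partial u}{\partial\mu}=-2\left[\frac{\nu Y}{p}+\ln(\rho+Z)+\frac{\rho}{3(\rho+Z)}\right]. \tag{11}
$$

## III. DEGENERACIES OF THE COMPLETE PHASE

### A. Generic case, to all orders in velocity

Section II B shows that a truncated formula can hide a degeneracy, so in this subsection we make no expansion. We label bound geodesics by their turning points $r=p/(1\pm e)$ and consider the connected region

$$
0<e<1,\qquad p/\mu>6+2e,\qquad 0<s<1 .
$$

We will prove the following statement.

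*Outside a subset of measure zero of this region, and for all initial phases, the arrival time of the direct image on any interval, known up to an affine change of $\tau$, determines $\mu$, $p$, $e$, $s$ and both orbital phases. No other stable bound orbit with $s<1$, around a Schwarzschild black hole of any mass, reproduces it.*

**Propagation time.** Let $\psi$ be the angle between the source and the observer, measured at the SMBH. Then $\cos\psi=s\cos\phi$, with $\phi=\theta-\pi/2$.

Rays in a plane are geodesics of the optical metric, whose Gauss curvature $-\mu(2r-3\mu)/r^4$ is negative [15]. Neighboring rays from one point thus separate at least linearly. It follows that $\psi$ is an analytic function of the emission angle with positive derivative. The direct ray then has an analytic impact parameter $b(r,\psi)>0$ for $0<\psi<\pi$. The Hamilton–Jacobi relation $\partial T/\partial\psi=b$ gives

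$$
T(r,\psi)=-r-2\mu\ln\left(\frac{r}{2\mu}-1\right)+\int_0^\psi b\,d\psi'. \tag{12}
$$

Consequently $u=t+T$ is analytic in $\tau$. Two systems that agree on an interval agree for all real $\tau$.

**Parity.** Introduce the angle variables $\chi_r=\Upsilon_r\tau+\chi_r^0$ and $\chi_\phi=\Upsilon_\phi\tau+\chi_\phi^0$, with $\chi_r=0$ at pericenter. By Eq. (6), $r(\chi_r)$ is even, and

$$
t=\Gamma\tau+t_0+\delta t(\chi_r),\qquad \phi=\chi_\phi+\delta\phi(\chi_r),
$$

where $\delta t$ and $\delta\phi$ are odd and periodic. We expand

$$
u-\Gamma\tau-t_0=\delta t+T=\sum_{j,m}F_{jm}\,e^{i(j\chi_r+m\chi_\phi)}. \tag{13}
$$

The function $T$ is even under $(\chi_r,\chi_\phi)\to(-\chi_r,-\chi_\phi)$. It therefore supplies the real parts of the $F_{jm}$, and $\delta t$ supplies the imaginary parts. In particular, $F_{jm}$ is real for $m\ne0$.

**The exceptional set.** We require that $\Upsilon_\phi/\Upsilon_r$ be irrational and that $F_{j1}\neq0$ for $j=-1,0,1,2$. The frequency ratio and the $F_{j1}/\mu$ are analytic in $(p/\mu,e,s)$.

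The ratio equals $1+3\mu/p+\dots$ and so is not constant. As $p/\mu\to\infty$ we have $F_{j1}/a\to-s\,c_{j+1}/2$, where the $c_k$ are the Fourier coefficients of the Keplerian function $(r/a)e^{i\nu}$. At small $e$,

$$
c_0=-\tfrac32e,\qquad c_1\simeq1,\qquad c_2\simeq\tfrac12e,\qquad c_3\simeq\tfrac38e^2 .
$$

None of the four coefficients vanishes identically. Our requirements therefore fail only on a set of measure zero.

**Separating the two delays.** Let $\Lambda=\mathbb Z\Upsilon_r+\mathbb Z\Upsilon_\phi$. At the frequency $\varpi=j\Upsilon_r+m\Upsilon_\phi$, the signal (13) has amplitude

$$
A(\varpi)=F_{jm}\,\xi(\varpi),\qquad \xi(\varpi)=e^{i(j\chi_r^0+m\chi_\phi^0)} .
$$

The function $\xi$ is a character of $\Lambda$. For $\varpi\ne0$, the amplitude of $\delta t$ alone is

$$
i\,(\mathrm{Im}\,F_{jm})\,\xi=\tfrac12\left(A-\xi^2\bar A\right). \tag{14}
$$

Suppose that a second, primed system gives the same $u(\tau)$ after an affine change of its proper time. Almost periodic expansions are unique, so it has the same $\Gamma$ and the same amplitudes $A$. Its spectrum contains incommensurate frequencies. It is therefore eccentric and nonresonant, and $\Lambda\subset\Lambda'$.

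Consider the four frequencies $\Upsilon_\phi+j\Upsilon_r$ with $j=-1,0,1,2$. None lies in $\mathbb Z\Upsilon_r$. They are pairwise incommensurate, so at most one lies in $\mathbb Z\Upsilon_r'$. At each of the other three, both $A/\xi$ and $A/\xi'$ are real and nonzero, which gives $\xi^2=\xi'^2$.

Two of these three frequencies have consecutive $j$, and they generate $\Lambda$. Hence $\xi^2=\xi'^2$ on all of $\Lambda$. Since $A$ vanishes outside $\Lambda$, Eq. (14) shows that the two systems have the same $t(\tau)$, up to a constant.

**The mass.** We now know $y=d\tau/dt$ as a function of $t$, up to a constant factor, and $y$ is proportional to $N$. Using $dN/dr=(1-N)^2/2\mu$ in Eq. (6) gives

$$
\left(\frac{d\ln y}{dt}\right)^2=\frac{(1-N)^4}{4\mu^2}\left[1-\frac{N}{E^2}\left(1+\frac{L^2(1-N)^2}{4\mu^2}\right)\right]\equiv\Pi(y). \tag{15}
$$

The right-hand side is a polynomial of degree seven in $y$. The data determine it, because $y$ sweeps an interval. Its value at zero does not depend on the normalization of $y$, and we obtain

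$$
\boxed{\,G_Nm_3=\frac{1}{2\sqrt{\Pi(0)}}\,.} \tag{16}
$$

The only root of $\Pi$ with multiplicity at least four is at $N=1$. It fixes the normalization of $y$, and with it $r(t)$, $E$ and $L$.

**The angles.** At successive pericenter passages $r=r_p$, the values of $\phi$ are dense on the circle. The range of $u-t$ over these passages therefore has length

$$
\int_{\pi/2-\iota}^{\pi/2+\iota}b(r_p,\psi)\,d\psi .
$$

This is strictly increasing in $\iota$, so $\iota$ is determined. The lower end of the range fixes the additive constant in $T$. Since $T$ increases with $\psi$, we then recover $\cos\phi(\tau)$. The rate $d\phi/d\tau$ is already known, so the initial phase follows. This completes the proof.

### B. Circular, face-on and resonant orbits

The excluded set contains cases of astrophysical interest, such as circular orbits in accretion disks. In weak fields we can treat all of them, at the level of local identifiability.

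We first list the changes of $u$ that the other parameters can produce. These parameters are $u_0$, $\alpha$, $\beta$, the time of pericenter, $e$, $n$ and the inner total mass. With $W'=dW/d\eta$, their variations in Eqs. (3) and (4) span the functions

$$
1,\quad\cos\eta,\quad\sin\eta,\quad\frac{W'}{1-e\cos\eta},\quad\frac{W'\sin\eta}{1-e\cos\eta},\quad\frac{W'\hat\tau}{1-e\cos\eta},\quad\hat\tau .
$$

For $e>0$ the first five are independent. Indeed, for real $A$ and $B$, the product $(A+B\sin\eta)W'$ vanishes at the zero $\eta_*=i\,\mathrm{arccosh}(1/e)$ of the denominator only if $A=B=0$. The span of all seven is therefore

$$
\mathcal K=\frac{\mathcal T_2+\eta\;\mathrm{span}\{1-e\cos\eta,\;W'\}}{1-e\cos\eta}. \tag{17}
$$

The same formula holds at $e=0$, where the two components of the eccentricity vector generate the second harmonic. The mass is degenerate at third order precisely when $g\in\mathcal K$ on the observed arc.

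Every element of $\mathcal K$ is meromorphic in $\eta$, so it suffices to show that $g$ is multivalued.

- **Eccentric orbits.** We have $e^{i\nu}=(e^{i\eta}-\bar e)/(1-\bar e\,e^{i\eta})$, with $\bar e=e/(1+\sqrt{1-e^2})$. A loop around $\eta_*$ increases $\nu$ by $2\pi$. It changes $g$ by $-4\pi Y/p-4\pi i\ell$, where $\ell$ is the order of the zero of $\rho+Z$ at $\eta_*$. If $s>0$, then $Y$ is not constant. If $s=0$, then $Y=0$ and $\ell=1$. The change is nonzero in both cases.
- **Circular orbits with $s>0$.** Here $\nu=\eta$, and $\rho+Z$ has simple complex zeros. A loop around one of them changes $g$ by $-4\pi i$.

Hence *$g\notin\mathcal K$ on every arc of every orbit with $(e,s)\ne(0,0)$.* The exception cannot be removed: for a circular face-on orbit, $u$ is exactly linear in $\tau$.

## IV. PARAMETER ESTIMATION

### A. Analysis method

Section III concerns noiseless signals. We now compute errors with the Fisher matrix [16]. This matrix is too ill-conditioned at long periods for the numerical inversions of Refs. [1,7], but Eq. (17) lets us marginalize analytically.

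A change $\delta u$ shifts the received phase by $-2\pi f\,\delta u$. The squared noise-weighted norm of the change in the waveform is then $\|\delta u\|^2/\sigma_t^2$, where

$$
\frac1{\sigma_t^2}=\int(2\pi f)^2\,d(\mathrm{SNR}^2),\qquad \|h\|^2=\sigma_t^2\int(2\pi f)^2h^2\,d(\mathrm{SNR}^2). \tag{18}
$$

The integrals run over time, so $f$ need not be monotonic. The quantity $\sigma_t$ is the overall timing accuracy. A steady source with the initial frequency and SNR of the benchmark has $\sigma_t=0.91$ s.

Marginalizing over the other parameters projects out $\mathcal K$. At leading order in $v$,

$$
\Delta\mu=\frac{\sigma_t}{d},\qquad d=\min_{k\in\mathcal K}\|g-k\|. \tag{19}
$$

Section III B shows that $d>0$. The inner total mass and coalescence time are free in Eq. (19), while the other inner parameters are held fixed.

As a simple case, consider a circular orbit observed uniformly over many periods. The space $\mathcal K$ removes the precession term and the first two harmonics of $g$. The harmonic expansion of the Shapiro delay [17] then gives

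$$
d^2=8\sum_{k\ge3}\tan^{2k}\!\left(\frac\iota2\right)\left(\frac1k-\frac1{3\cos\iota}\right)^2. \tag{20}
$$

For $\iota=0.8$ this is $d=0.039$, or a 5% error on $10^8M_\odot$ when $\sigma_t=1$ s. This is of the same order as the percent-level errors found numerically in Ref. [6].

### B. Large outer period and small eccentricity

One may ask whether the third-order terms restore the accuracy reported for the benchmark. They do not, because $\mathcal K$ approximates $g$ very closely on a short arc. Appendix A proves that

$$
d\le1.3\times10^{-4} \tag{21}
$$

for any distribution of the SNR in time. The bound also holds if a ground-based detector fixes the arrival time of the merger.

For an inspiral spectrum $|\tilde h|^2\propto f^{-7/3}$ and a noise level that does not decrease between $f_0=12.72$ mHz and 1 Hz, the mean square frequency is at most $2f_0^{4/3}(1\,\mathrm{Hz})^{2/3}$. The benchmark thus has $\sigma_t\ge0.15$ s. Equations (19) and (21) give $\Delta m_3/m_3>2$, compared with the value 0.3 of Ref. [1].

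### C. Large outer period and a close pericenter passage

The situation changes when the observation contains the pericenter of a very eccentric orbit. Precession turns the outgoing branch by an angle of order $\mu/r_p$ relative to the incoming one. When the binary has receded to a distance $r_m$, this angle has produced a delay of order $\mu\,r_m/r_p$. The delay is not smooth on the scale of the observation, so the Keplerian parameters cannot absorb it.

We take a window $|\eta|\le\eta_m<\pi$ with weight uniform in time, and we set $r_p=a(1-e)$ and $r_m=a(1-e\cos\eta_m)$. We assume $s\sin\omega\cos\omega\ne0$ and let $e\to1$ in Eq. (19).

In this limit $\nu\to\pi\,\mathrm{sgn}\,\eta$, $Y\to-as\cos\omega\,(1-\cos\eta)$ and $p\simeq2r_p$. The last two terms of Eq. (11) grow at most as $|\ln(1-e)|$. Thus $(1-e)g$ stays bounded, and

$$
(1-e)\,g\;\longrightarrow\;\pi s\cos\omega\,(1-\cos\eta)\,\mathrm{sgn}\,\eta. \tag{22}
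$$

Since $\beta/\alpha\to0$, the numerators in Eq. (17) tend to $\mathcal T_2+\eta\,\mathrm{span}\{1-\cos\eta,\sin\eta\}$. This space is invariant under parity and the function (22) is odd. Only the odd elements of $\mathcal K$ therefore matter in the limit, and they are spanned by $\cot(\eta/2)$, $\sin\eta$ and $\eta$.

The limit commutes with the minimization. The weight is $(1-e\cos\eta)\,d\eta$, so the norm of an element of $\mathcal K$ controls the $L^2$ norm of its numerator. The minimizing numerators are then bounded, and Fatou's lemma gives one inequality. Dominated convergence, applied to fixed combinations of the numerators $\sin\eta$, $\sin2\eta$ and $\eta(1-e\cos\eta)$, gives the other.

We set $x=\eta/2$, $x_m=\eta_m/2$, and absorb the weight $\sin^2x$ into the functions. Using $r_m/r_p\simeq2\sin^2x_m/(1-e)$, we obtain

$$
\boxed{\,\Delta\mu=\frac{C(\eta_m)}{\sin\iota\,|\cos\omega|}\;\frac{r_p}{r_m}\;\sigma_t\,[1+o(1)]\,,} \tag{23}
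$$

where

$$
C^2=\frac{\sin^4x_m}{\pi^2}\;\frac{\int_0^{x_m}\sin^2x\,dx}{\min_k\int_0^{x_m}(\sin^3x-k)^2dx},\qquad k\in\mathrm{span}\{\cos x,\ \cos3x,\ x\sin x\}. \tag{24}
$$

Appendix B evaluates this constant:

$$
C(\eta_m)=\frac{64}{\pi}\sqrt{\frac73}\left[1-\frac{23}{180}\eta_m^2+O(\eta_m^4)\right],\qquad C(0)=31.1. \tag{25}
$$

For $P\gg T_{\rm obs}$ we have $\eta_m\to0$ and $r_m\to(9\mu T_{\rm obs}^2/8)^{1/3}$. *The error (23) then no longer depends on the outer period.*

As an example, keep the mass, period and angles of the benchmark, and take $e=0.99$ and $T_{\rm obs}=6$ yr. Then $r_p=101\mu$, $\eta_m=1.04$ and $r_m/r_p=50$. Equation (23) gives $\Delta\mu\simeq0.8\,\sigma_t$, so that

$$
\frac{\Delta m_3}{m_3}\simeq0.2\%\times\frac{\sigma_t}{1\,\mathrm s}. \tag{26}
$$

This is a leading-order value. The two expansion parameters, $\sqrt{r_p/r_m}$ and the velocity at pericenter, are both 0.14.

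Appendix C gives a bound that makes no expansion in $r_p/r_m$. For a parabolic orbit with $r_p=108\mu$ and the same mass, angles and duration, it shows that $d\ge0.25$. Hence

$$
\Delta\mu\le4\,\sigma_t, \tag{27}
$$

which is an error of at most about 0.8% for $\sigma_t=1$ s, at infinite period.

These results tolerate imperfect knowledge of the inner binary. For small $\eta_m$, an unknown drift of its clock, polynomial in $\tau$ up to degree four, only doubles the error (23) (Appendix B). If the information rate $(2\pi f)^2d(\mathrm{SNR}^2)/d\tau$ is not uniform, Eq. (27) remains valid with $\sigma_t$ computed from the smallest rate in the window.

## V. CONCLUSIONS

The transverse Doppler effect does not separate the mass of a SMBH from the inclination of a binary orbiting it. The model containing only that effect and the Rømer delay has the exact degeneracy (5), so it cannot support the mass errors reported in Ref. [1].

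The complete phase does separate them. It determines almost every Schwarzschild orbit uniquely, with the mass given by Eq. (16). In weak fields the mass is locally identifiable at third order for every orbit we considered except the circular face-on one.

A long period does not by itself prevent the measurement. With one close pericenter passage in the data, the error at 100 yr is about two orders of magnitude below the 30% previously claimed, and it stays below 1% at infinite period. This gain applies to a different and rarer class of orbits. A six-year window contains the pericenter of a 100 yr orbit only 6% of the time, and the eccentricity must be high. For the mildly eccentric benchmark, the Fisher error is larger than the mass itself.

Our errors are Fisher errors at leading order in velocity, and we have not tested them on simulated data. An analysis of a real pericenter passage will need an exact template that includes aberration and polarization transport, such as that of Ref. [9]. The uniqueness proof relies on a reflection symmetry that frame dragging breaks, and its extension to Kerr spacetime remains open.

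## Appendix A: Bound for the benchmark

The observed arc lies within $0.24\le\nu\le0.85$. On it, $\cos\nu>0$ and $\sin\theta>0$, where now $\theta=\omega+\nu$.

Since $\mathcal T_1(\eta)=\mathcal T_1(\nu)/(1+e\cos\nu)$, the space $\mathcal K$ contains $\mathcal T_2(\nu)/(1+e\cos\nu)$. It is thus enough to approximate $H=(1+e\cos\nu)g$ by an element of $\mathcal T_2(\nu)$. Up to such an element,

$$
H=-2s\nu\cos\theta-2(1+e\cos\nu)\left[\ln\frac{1+s\sin\theta}{1+e\cos\nu}+\frac1{3(1+s\sin\theta)}\right].
$$

The operator $\mathcal L=\partial_\nu(\partial_\nu^2+1)(\partial_\nu^2+4)$ has kernel $\mathcal T_2$. Let $\nu_0=0.545$ be the midpoint of the arc, and define

$$
x=\tan\frac{\nu-\nu_0}{2},\qquad w=\varsigma\,e^{i(\theta-\pi/2)},\qquad \varsigma=\tan\frac\iota2 .
$$

Comparing kernels and leading coefficients gives

$$
\mathcal L=\tfrac1{32}(1+x^2)^3\,\partial_x^5\,(1+x^2)^2=i\,w^3\,\partial_w^5\,w^2 .
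$$

We interpolate $(1+x^2)^2H$ by a quartic at the points $x_0\cos(j\pi/4)$, with $j=0,\dots,4$ and $x_0=\tan0.1525$. The node polynomial is bounded by $x_0^5/8$, so the interpolation remainder gives

$$
d\le\frac{(2x_0)^5}{960}\max|\mathcal LH|\le2.9\times10^{-6}\max|\mathcal LH|. \tag{A1}
$$

The endpoints are nodes. Applying the same construction to the exact arc, which is slightly shorter, makes the residual vanish at the merger.

It remains to bound $\mathcal LH$. The first term of $H$ contributes at most $12s$, because $\mathcal L(\nu\cos\theta)=-6\cos\theta$. For the others we use, up to additive constants,

$$
\ln(1+s\sin\theta)=2\,\mathrm{Re}\int_0^1\frac{w\,d\lambda}{1+\lambda w},\qquad \frac1{1+s\sin\theta}=\frac2{\cos\iota}\,\mathrm{Re}\,\frac1{1+w}.
$$

The function $R(w)=w^2(1+e\cos\nu)$ is a cubic, with $|R(-1/\lambda)|\le\lambda^{-2}[1+e/(\lambda s)]$ for $0<\lambda\le1$. For any polynomial $Q$ of degree at most five,

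$$
\partial_w^5\frac{Q(w)}{1+\lambda w}=-\frac{120\,\lambda^5\,Q(-1/\lambda)}{(1+\lambda w)^6}.
$$

We apply this to $Q=wR$ and $Q=R$, noting that $|1+\lambda w|\ge1$ because $\mathrm{Re}\,w>0$. The term $\ln(1+e\cos\nu)$ is treated in the same way, with $(s,\varsigma)$ replaced by $(e,\bar e)$. The result is

$$
|\mathcal LH|\le12s+480\,\varsigma^3\left[\frac13+\frac e{2s}+\frac{1+e/s}{3\cos\iota}\right]+400\,\bar e^{\,3}.
$$

The three terms are 8.6, 34.4 and 0.05, and their sum is below 44. Equation (A1) then gives Eq. (21).

## Appendix B: The constant $C$

Set $x=x_mz$ and $\epsilon=x_m^2$. The functions $k$ in Eq. (24) are the even solutions of $(\partial_x^2+1)^2(\partial_x^2+9)k=0$. Up to $O(\epsilon^2)$, a basis is

$$
1,\qquad z^2,\qquad z^4-\tfrac{11}{30}\epsilon z^6 .
$$

The function to be approximated is $x_m^3(z^3-\epsilon z^5/2)$.

Let $h(z)$ be the residual of $z^3$ after projection on $1$, $z^2$ and $z^4$ in $L^2(0,1)$. Its moments are rational in $\lambda$, vanish at $\lambda=0,2,4$ and at infinity, and have residue 1 at $\lambda=-4$. Therefore

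$$
I_\lambda=\int_0^1h\,z^\lambda dz=-\frac1{64}\,\frac{\lambda(\lambda-2)(\lambda-4)}{(\lambda+1)(\lambda+3)(\lambda+4)(\lambda+5)} .
$$

The squared distance at $\epsilon=0$ is $I_3=1/(7\cdot64^2)$, which gives $C(0)$.

The residue at $\lambda=-5$ shows that the coefficient of $z^4$ in the projection is $315/512$. The relative change of the distance at first order is then

$$
\epsilon\left[-\frac12\frac{I_5}{I_3}+\frac{315}{512}\,\frac{11}{30}\,\frac{I_6}{I_3}\right]=\epsilon\left[\frac79-\frac7{10}\right]=\frac{7\epsilon}{90}.
$$

The remaining factors in $C$ contribute $(1-\epsilon/3)(1-\epsilon/10)$. The total correction is $-23\epsilon/45$, which is Eq. (25).

For small $\eta_m$ we have $\tau\propto z^3$. Clock drifts $\tau^2$ and $\tau^4$ are even and have no effect. A drift $\tau^3$ adds $z^{10}$ to the basis. The same residue calculation shows that this multiplies the distance by $|3-10|/(3+10+1)=1/2$.

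## Appendix C: Bound for a parabolic orbit

Let $D=\tan(\nu/2)$, so that $\rho=r_p(1+D^2)$ and $\tau=\sqrt{2r_p^3/\mu}\,(D+D^3/3)$. The example of Eq. (27) has $|D|\le D_m=7$.

The delay $W$ is quadratic in $D$. We keep the eccentricity as a free parameter. Expanding with $\eta=\sqrt{2(1-e)}\,D$, its variation adds a quartic to $W$ and a quintic to $\tau$. At fixed $\tau$, every variation of $W$ has the form $\delta W-(dW/dD)\,\delta\tau/(d\tau/dD)$. Hence $(1+D^2)\mathcal K$ consists of polynomials of degree at most six.

Let $H=(1+D^2)g$, and let brackets denote averages over $z=D/D_m\in[-1,1]$. The Legendre polynomial $P_7(z)$ is orthogonal to $(1+D^2)\mathcal K$. The Cauchy–Schwarz inequality gives

$$
d\ge\frac{|\langle HP_7\rangle|}{\sqrt{\langle1+D^2\rangle\,\langle(1+D^2)P_7^2\rangle}}\ge\frac{|\langle HP_7\rangle|}{5.45}, \tag{C1}
$$

where we used $\langle P_7^2\rangle=1/15$ and $\langle z^2P_7^2\rangle=111/3315$.

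Only the odd part of $H$ contributes. Define

$$
s_c=s\cos\omega,\qquad A_\pm=1\pm s\sin\omega,\qquad \zeta=\frac{2s_cD}{A_-D^2+A_+},\qquad q=\frac{1+D^2}{A_-D^2+A_+}.
$$

Equation (11) gives

$$
H_{\rm odd}=2s_c(D^4-1)\arctan D-2(1+D^2)\sum_{j\ge0}\left(\frac1{2j+1}-\frac q3\right)\zeta^{2j+1}.
$$

For the benchmark angles, $s_c=0.674$, $A_-=0.754$ and $A_+=1.246$. Moreover $|\zeta|\le s_c/\sqrt{A_+A_-}<0.696$ and $1/A_+\le q\le1/A_-$. We write $H_{\rm odd}$ as $\pi s_cD^3|D|$, plus a cubic, plus a remainder with three parts.

**Precession term.** For $D>0$,

$$
D^4\arctan D=\frac\pi2D^4-D^3+\frac D3-\int_0^1\frac{D\,\lambda^4\,d\lambda}{D^2+\lambda^2},
$$

and the integral is at most $1/8$. This part of the remainder is at most $2s_c(\pi/2+1/8)<2.29$.

**The term $j=0$.** It equals $-4s_cD\,q(1-q/3)$. We subtract its value at $q=1/A_-$, which is linear in $D$. What remains has modulus

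$$
2|\zeta|\,\frac{A_+-A_-}{A_-}\left|1-\frac{q+1/A_-}{3}\right|<0.27 .
$$

**The terms $j\ge1$.** We have $(1+D^2)\zeta^2\le4s_c^2/A_-^2<3.2$. The coefficient of $\zeta^{2j+1}$ has modulus below 0.109 for $j=1$ and below 0.443 for $j\ge2$. These terms are therefore bounded by

$$
2\times3.2\times0.696\left[0.109+0.443\,\frac{0.696^2}{1-0.696^2}\right]<2.35 .
$$

The total remainder is below 4.91. Since $\int_0^1z^4P_7\,dz=-1/1920$ and $\langle|P_7|\rangle\le1/\sqrt{15}$,

$$
|\langle HP_7\rangle|\ge\frac{\pi s_cD_m^4}{1920}-\frac{4.91}{\sqrt{15}}>1.37 .
$$

Equation (C1) then gives $d\ge0.25$.
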